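\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem{con}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rat}{\dashrightarrow}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Equivalent birational embeddings over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mella proved that birational reduced subschemes of codimension at least $2$ in a complex projective space are Cremona equivalent. We extend this to every perfect field, and to every prescribed birational map, under one assumption: some rational point of the projective space is not an isolated point of the scheme. The assumption is automatic over infinite fields. Without it the theorem fails over every finite field and in every dimension. Imperfect fields are covered for geometrically reduced schemes.
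\end{abstract}
\maketitle

\section{Introduction}
The Cremona group $Cr(\p^r_k)$ depends strongly on the field $k$. Over the complex numbers its elements are usually built by choosing a vertex, a projection or a monoid in general position. Over a finite field these choices may not exist, since one subscheme can pass through all the points of small degree. This paper studies the following problem.

\medskip
{\it Question}: Let $X,Y\subset\p^r_k$ be reduced schemes of codimension at least $2$, and $\phi:X\rat Y$ a birational map over $k$. Is $\phi$ the restriction of a Cremona transformation defined over $k$?
\medskip

When some $\phi$ extends, $X$ and $Y$ are called Cremona equivalent over $k$. Jelonek, \cite{Je87}, treated irreducible complex varieties of large codimension. Mella and Polastri, \cite{MP09}, reached codimension $2$ for irreducible varieties over an algebraically closed field, and showed that divisors behave differently. A second proof is in \cite{CCMRZ16}. Mella, \cite[Theorem 1.1]{Me23}, then removed irreducibility over $\mathbb C$.

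Over finite fields the closest results concern $X=Y=\p^r(\F_q)$. Cantat, \cite{Ca09}, showed that for odd $q$ every permutation of this set comes from a Cremona map. For $r=2$ and even $q\geq4$ only even permutations do, \cite{ALNZ} \cite{GLU}. We show that all obstructions disappear once a single rational point is left free.

\begin{theorem}\label{th:main}
Let $k$ be a perfect field and $X,Y\subset\p^r_k$ reduced closed subschemes of dimension at most $r-2$. Assume that at least one point of $\p^r(k)$ is not an isolated point of $X$. Then every birational map $X\rat Y$ over $k$ is induced by an element of $Cr(\p^r_k)$. In particular $X$ and $Y$ are Cremona equivalent over $k$ if and only if they are birational over $k$.

The same holds over an imperfect field, provided that
\begin{equation}\label{eq:T}
\dim_{k(\eta)}\Omega_{k(\eta)/k}\leq r-1\quad\text{for every generic point $\eta$ of $X$.}
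\end{equation}
\end{theorem}

Condition \eqref{eq:T} holds when $X$ is geometrically reduced. In characteristic $p$ we have $\dim\Omega_{k(\eta)/k}\leq\dim X+\log_p[k:k^p]$, so it also holds for every reduced $X$ over a global or local field. The assumption on rational points cannot be dropped, even if one does not prescribe the birational map.

\begin{theorem}\label{th:sharp}
Let $k$ be a finite field and $0\leq n\leq r-2$. There are reduced schemes $X,Y\subset\p^r_k$ of dimension $n$ that are birational over $k$ but not Cremona equivalent over $k$.
\end{theorem}

As an illustration, take all the closed points of $\p^3_{\F_2}$ of degree less than $512$. We will see that a Cremona map defined at all of them is linear. After one rational point is removed, every degree preserving permutation of the others is induced by a Cremona map.

Here is the plan of the paper. Section~\ref{sec:basics} introduces the birational maps we need, and shows that a nonlinear Cremona map has a base point of bounded degree. In Section~\ref{sec:first} we deduce Theorem~\ref{th:sharp} and settle two cases of Theorem~\ref{th:main}. One is that of infinite fields, where the exchange of coordinates of \cite{MP09} and \cite{Me23} still works. The other is that of points over a finite field. Section~\ref{sec:finite} deals with components of positive dimension over a finite field. There we make room by merging the isolated points into one, and then work on the generic fiber of a pencil, where the ground field is infinite.

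\section{Basics on Cremona transformations over a field}\label{sec:basics}
Everything is defined over $k$ unless otherwise stated, and $r=m+1\geq2$. Points are scheme theoretic points. The dimension of a point $\eta$ is that of its closure $\bar\eta$. Two points are \emph{independent} if neither lies in the closure of the other. A birational map is \emph{biregular at} a point if it is an open immersion on a neighborhood of it.

\begin{remark}\label{rem:closure}
Let $\psi$ be a birational map that is regular at $\eta$ and biregular at $p$. If $\psi(p)\in\overline{\psi(\eta)}$ then $p\in\bar\eta$. Indeed $\psi^{-1}$ is regular on a neighborhood of $\psi(p)$, this neighborhood contains $\psi(\eta)$, and $\psi^{-1}$ sends $\psi(\eta)$ to $\eta$.
\end{remark}

\begin{definition}
Let $p$ be a closed point of a variety and $I\subset\m_p$ an ideal of $\O_p$. We write $G(p,I)$ for the group of birational selfmaps that are biregular at $p$, fix $p$, and act trivially on $\O_p/I$.
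\end{definition}

If $\O_p$ is a localization of $k[z_1,\ldots,z_s]$, then $g\in G(p,I)$ as soon as $(g^{\pm1})^*z_j\in z_j+I$ for all $j$. The next lemma lets us contract divisors through $p$ without losing control at $p$.

\begin{lemma}\label{lem:lift}
Let $\psi:U\rat U'$ be a birational map of smooth varieties, regular at a closed point $p$. Let $p'=\psi(p)$, so that $\O_{p'}\subset\O_p$, and let $I\subset\m_p$ be an ideal. Choose generators $z_j$ of the ring of an affine neighborhood of $p$, and write $z_j=P_j/Q_j$ with $P_j,Q_j$ coprime in $\O_{p'}$. Then
$$\psi^{-1}G(p',I')\psi\subset G(p,I)$$
in each of the following cases:
\begin{itemize}
\item[(a)] $I'=(I\cap\O_{p'})\prod_j(P_j,Q_j)$;
\item[(b)] $I'=\m_{p'}^N$ with $N\gg0$, provided there is $h\in\sqrt I$ such that $\m_{p'}\O_p\subset(h)$ and, near $p$, the map $\psi$ is biregular off $(h=0)$.
\end{itemize}
\end{lemma}

\begin{proof}
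We first check that $I'\O_p\subset Q_jI$ for all $j$. In case (a) this follows from $(P_j,Q_j)\O_p=Q_j\O_p$. In case (b) it is enough to see that $Q_j$ divides a power of $h$ in $\O_p$. A prime factor of $Q_j$ not dividing $h$ would correspond, via $\psi$, to a height one prime of $\O_{p'}$. This prime would contain $Q_j$ and hence not $P_j$. Then $z_j$ would have a pole along a divisor through $p$, which is absurd.

Let $g\in G(p',I')$. There are $i,i'\in I$ such that
$$g^*z_j=\frac{P_j+Q_ji}{Q_j+Q_ji'}=\frac{z_j+i}{1+i'}\in z_j+I.$$
The same applies to $g^{-1}$.
\end{proof}

\begin{con}[Translations and twists]\label{con:V}
Let $V=\p^m\times\A^1\subset\p^m\times\p^1$, with coordinates $(x,y)$ and first projection $\pi$. Let $S\subset\p^r$ be a finite set of points missing a rational point $o$. Choose coordinates $[x:y]$ on $\p^r$ with $o=[0:1]$. Choose forms $a(x),b(x)$ that vanish at no point of $S$, with $\deg b=\deg a+1$. Then $[x:y]\mapsto(x,ya/b)$ is a birational map $\p^r\rat V$, biregular at $S$.

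For $\beta\in k(\p^m)$ and $M\in\GL_r(k(y))$ define the \emph{translation} and the \emph{twist}
$$\tau_\beta(x,y)=(x,y+\beta(x)),\qquad\mu_M(x,y)=(M(y)x,y).$$
The first is biregular where $\beta$ is regular, the second where $M$ is regular and invertible. By the Chinese remainder theorem we may prescribe jets of $\beta$, and invertible jets of $M$, at finitely many closed points. The matrices congruent to $1$ on a given finite subscheme of $\p^1$ are Zariski dense in $\GL_r$ over $k(y)$. So it makes sense to choose a general one, even if $k$ is finite.
\end{con}

A twist moves a whole fiber of $y$. After a suitable conjugation it moves only selected points of a given finite set.

\begin{lemma}\label{lem:isolate}
Let $\Sigma\subset V$ be a finite set of closed points and $E\subset\p^m(k)$ a nonempty finite set. Let $\sigma\in k(\p^m)$ take the value $1$ on $E$ and $0$ on $\pi(\Sigma)\setminus E$, and put $\theta=\tau_{1/\sigma-1}$. Then $\theta$ is biregular along $E\times\p^1$ and restricts to the identity there.

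Let $p\in\Sigma$ with $\pi(p)\notin E$. As a map to $\p^m\times\p^1$, $\theta$ is regular at $p$ and sends it to the fiber over $\infty$. If $N\geq1$ and $M\equiv1$ modulo $\m_\infty^{N+2}$, then $\theta^{-1}\mu_M\theta\in G(p,\m_p^N)$.
\end{lemma}

\begin{proof}
The first assertion is clear. Set $w=y+1/\sigma-1$. Then
$$1/w=\sigma/(1+\sigma(y-1))\in\sigma\O_p,$$
which gives the second. The map $\theta^{-1}\mu_M\theta$ sends $(x,y)$ to $(x',y')$, where
$$x'=M(w)x,\qquad y'=y+1/\sigma(x)-1/\sigma(x').$$
We have $M(w)\equiv1$ modulo $\sigma^{N+2}\O_p$. Hence $x'\equiv x$ modulo $\sigma^{N+2}$, and $\sigma(x')=\sigma(1+\sigma^{N+1}a)$ with $a\in\O_p$. Therefore $y'-y=\sigma^Na/(1+\sigma^{N+1}a)\in\m_p^N$. The inverse map has the same form, with $M^{-1}$ in place of $M$.
\end{proof}

The maps above have a base point at $o$ when they are read on $\p^r$ and are nonlinear and defined at all the other points of small degree. This is forced by the following bound, which for $r=2$ is the classical bound $8$. The proof combines the Noether--Fano inequality with the pigeonhole argument of Faltings' product theorem, \cite{Fa91}.

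\begin{proposition}\label{prop:base}
Over a perfect field, the indeterminacy locus of a nonlinear Cremona transformation of $\p^r$ contains a closed point of degree less than $(r^2-1)^r$.
\end{proposition}

\begin{proof}
Let the map be given by coprime forms $F_0,\ldots,F_r$ of degree $d\geq2$. We work over $\bar k$ and set $\mu(p)=\min_i\operatorname{mult}_pF_i$.

\begin{claim}
There is a point $p$ with $\mu(p)>d/(r+1)$.
\end{claim}

\begin{proof}[Proof of the Claim]
We recall the usual argument, which needs no resolution of singularities. Let $\Gamma$ be the normalized graph, with projections $f,f'$ to source and target, and let $H$ be the hyperplane class. Write
$$K_\Gamma\sim f^*K_{\p^r}+\sum a_iE_i,\qquad f'^*H\sim d\,f^*H-\sum m_iE_i,$$
where the $E_i$ are the $f$-exceptional divisors. The map $f'$ is an isomorphism over a neighborhood of a general line. For the preimage $C$ of this line we get
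$$\sum\Big(a_i-\frac{r+1}dm_i\Big)E_i\cdot C=\Big(K_\Gamma+\frac{r+1}df'^*H\Big)\cdot C=(r+1)\Big(\frac1d-1\Big)<0.$$
So $m_i>a_id/(r+1)$ for some $i$.

By Zariski's lemma, \cite[Lemma 2.45]{KM98}, the divisor $E_i$ is reached by blowing up its successive centers finitely many times. We do this near the generic point of each center, where the center is smooth. Let $c_j\geq2$ be the codimension of the $j$-th center and $\mu_j$ the multiplicity along it of the strict transform of the linear system. Let $\nu_j$ be the order along $E_i$ of the $j$-th exceptional divisor. Then $a_i=\sum(c_j-1)\nu_j$, $m_i=\sum\mu_j\nu_j$ and $\mu_1\geq\mu_2\geq\cdots$. Thus $\mu_1\geq m_i/a_i>d/(r+1)$.
\end{proof}

Put $\delta=d/(r^2-1)$ and $B_j=\{\mu>j\delta\}$ for $0\leq j\leq r-1$. These are $r$ nested nonempty closed sets of dimension at most $r-2$. Hence $\dim B_j=\dim B_{j+1}=:n$ for some $j$. Let $B$ be the union of the $n$-dimensional components of $B_{j+1}$.

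The set $B_j$ is cut out by the Hasse derivatives of the $F_i$ of order at most $j\delta$. These have multiplicity greater than $\delta$ along $B$. Take $r-n$ general forms of degree $d$ in the ideal they generate. These forms meet in dimension $n$, and their intersection multiplicity along a component of $B$ is at least the product of their multiplicities. B\'ezout's theorem gives $\delta^{r-n}\deg B<d^{r-n}$, so $\deg B<(r^2-1)^r$.

Finally $B$ is Galois stable, hence defined over $k$. Take a $k$-irreducible component, cut it with a coordinate hyperplane not containing it, and repeat. We reach a closed point of degree at most $\deg B$.
\end{proof}

\section{Cremona equivalence: counterexamples and first cases}\label{sec:first}

\begin{definition}
A birational map $\phi:X\rat Y$ between reduced subschemes is \emph{induced} by a birational selfmap $\omega$ of the ambient variety if $\omega$ is biregular at the generic points of $X$ and restricts to $\phi$. Two reduced subschemes of $\p^r_k$ are \emph{Cremona equivalent over $k$} if some birational map between them is induced by an element of $Cr(\p^r_k)$.
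\end{definition}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Let $k=\F_q$ and let $\Sigma\subset\p^r$ be the finite set of closed points of degree less than $(r^2-1)^r$. For a prime $l$, consider the $n$-planes over $\F_{q^l}$ that miss $\Sigma$ and are not defined over $k$. The union of the $l$ conjugates of such a plane is an integral $k$-scheme with function field $\F_{q^l}(t_1,\ldots,t_n)$. The planes missing $\Sigma$ form a dense open subset of the Grassmannian, so the number of these schemes tends to infinity with $l$.

Since $\mathrm{PGL}_{r+1}(k)$ is finite, for large $l$ two of them, $\Lambda$ and $\Lambda'$, are not projectively equivalent. The schemes $X=\Sigma\sqcup\Lambda$ and $Y=\Sigma\sqcup\Lambda'$ are birational. A Cremona equivalence between them would be defined on $\Sigma$, hence linear by Proposition~\ref{prop:base}. It would preserve $\Sigma$ and send $\Lambda$ to $\Lambda'$, a contradiction.
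\end{proof}

We turn to Theorem~\ref{th:main}, starting with infinite fields. The last sentence of the next statement will be needed for finite fields.

\begin{proposition}\label{prop:infinite}
Let $k$ be infinite and let $\phi:X\rat Y$ be a birational map between reduced subschemes of $\p^r$ of dimension at most $r-2$ satisfying \eqref{eq:T}. Then $\phi$ is induced by some $\omega\in Cr(\p^r_k)$. For a general $c\in\p^r(k)$ we may require that $\omega\in G(c,\m_c^2)$.
\end{proposition}

\begin{proof}
Choose a chart $\A^r$ containing the generic points of $X$ and $Y$. Let $Z\subset X\times Y$ be the closure of the graph of $\phi$, and $u,v:Z\rat\A^r$ the two projections. On each component of $Z$ choose a point $z\in Z(\bar k)$ such that:
\begin{itemize}
\item[-] $u(z),v(z)\in\A^r$ and $\dim T_zZ_{\bar k}\leq r-1$;
\item[-] $Z\to X$ and $Z\to Y$ are isomorphisms over neighborhoods of $u(z)$ and $v(z)$.
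\end{itemize}
The hyperplanes through $u(z)$, and those through $v(z)$, give two linear systems on $Z_{\bar k}$. The base scheme of each is the reduced point $z$. Take $r-1$ general divisors, each from either system. They have no other common point, because $\dim Z<r-1$, and their equations span the cotangent space at $z$. So they meet exactly in the reduced point $z$.

Choose general linear coordinates on $\A^r$ over $k$, and for $1\leq i\leq r$ set
$$w_i=(v_1,\ldots,v_{i-1},u_{i+1},\ldots,u_r):Z\rat\A^{r-1}.$$
The closure of the graph of $w_i$ is proper over $\A^{r-1}$, and its fiber over $w_i(z)$ is the reduced point $z$. Hence it embeds as a closed subscheme over a neighborhood of $w_i(z)$. This holds for each chosen $z$, so $w_i$ maps $Z$ birationally onto a reduced scheme $Z_i\subset\A^{r-1}$.

There is therefore a rational function $h_i$ on $\A^{r-1}$, regular at the generic points of $Z_i$, with $h_i\circ w_i=v_i-u_i$. Let $\omega_i$ be the de Jonqui\`eres map that adds to the $i$-th coordinate the function $h_i$ of the others. It is biregular where $h_i$ is regular, and it carries
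$$(v_1,\ldots,v_{i-1},u_i,\ldots,u_r)\quad\text{to}\quad(v_1,\ldots,v_i,u_{i+1},\ldots,u_r).$$
So $\omega=\omega_r\circ\cdots\circ\omega_1$ induces $\phi$.

For general $c$, the point obtained by omitting the $i$-th coordinate is not on $Z_i$. We may then ask that $h_i$ vanish to order $2$ there, so that $\omega_i\in G(c,\m_c^2)$ for all $i$.
\end{proof}

From now on, until the end of the proof of Theorem~\ref{th:main}, we let $k=\F_q$. A \emph{swap} of a finite reduced scheme is an automorphism that exchanges two distinct points, by an isomorphism and its inverse, and is the identity elsewhere.

\begin{lemma}\label{lem:swap}
Let $\Sigma\subset V$ be a finite reduced scheme and $N\geq1$. Every swap of two points $\xi,\xi'\in\Sigma$ is induced by a birational selfmap of $V$ that lies in $G(p,\m_p^N)$ for all the other $p\in\Sigma$.
\end{lemma}

\begin{proof}
Use the swap to identify $k(\xi)$ and $k(\xi')$ with one field $K$. Then $\xi,\xi'$ are given by non-conjugate points $(a,b),(a',b')\in V(K)$, each with field of definition $K$. We may conjugate by translations and twists biregular at $\Sigma$. We do so in order to reach the position $(e_1,b),(e_2,b)$, where $e_1\neq e_2$ are fixed points of $\p^m(k)$.

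Let $k'=k(a)$, so $K=k'(b)$. There is $c\in k'$ with $K=k(b+c)$. Indeed, let $L\supset k$ be a maximal proper subfield of $K$. If the set $\{c\in k':b+c\in L\}$ is not empty, then $k'\not\subset L$, the set is a coset of $k'\cap L$, and $[k':k'\cap L]=[K:L]$. So the cardinalities of the nonempty sets are distinct powers of $q$ smaller than $\#k'$, and their sum is less than $\#k'$.

After a translation we thus have $K=k(b)$. If $k(b')\neq K$, then $b'$ is not conjugate to $b$. In that case a twist with $M(b')=1$ moves $a$ to a rational point different from $a'$. A translation then gives $K=k(b')$ without changing $b$.

Now $b$ and $b'$ both generate $K$. Fix $a''\in\p^m(K)\setminus\{e_1\}$ with field of definition $K$. There is a twist sending $a$ to $e_1$ and $a'$ to $a''$. This is clear if $b,b'$ are not conjugate. If $b'=\gamma(b)$ with $\gamma\in\mathrm{Gal}(K/k)$, then $a\neq\gamma^{-1}a'$, and we let $M(b)$ send these two points to $e_1$ and $\gamma^{-1}a''$. A translation with $\beta(e_1)=0$ and $\beta(a'')=b-b'$ then makes $b'=b$. One more twist fixes $e_1$ and sends $a''$ to $e_2$.

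Apply Lemma~\ref{lem:isolate} with $E=\{e_1,e_2\}$. The only points of $E\times\A^1$ over the closed point defined by $b$ are $\xi$ and $\xi'$. Choose $M$ such that $M(b)$ exchanges $e_1$ and $e_2$, and $M\equiv1$ to order $N+2$ at $\infty$ and at the other points of $y(\Sigma)$. Then $\theta^{-1}\mu_M\theta$ is the required map.
\end{proof}

\begin{theorem}\label{th:points}
Let $S\subset\p^r$ be a finite reduced scheme missing a rational point $o$. Every automorphism of $S$ is induced by a Cremona transformation.
\end{theorem}

\begin{proof}
The group $\mathrm{Aut}(S)$ is generated by swaps and by automorphisms $\alpha$ that are the identity off a single point $\xi$. Swaps are induced by Construction~\ref{con:V} and Lemma~\ref{lem:swap}. Such an $\alpha$ is the product of two swaps of $\xi$ with a point of the same degree outside $S$, so it remains to create such a point.

Choose a rational line $L$ through $o=[0:1]$ that misses $\xi$. Let $h(x)$ be a form vanishing on $L$ and at no point of $S\setminus L$. Let $c(x)$ be a form of degree $\deg h+1$ not vanishing on $L$. The Cremona map
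$$\psi[x:y]=[hx:hy+c]$$
is biregular off $(h=0)$. It is regular at each $p\in S\cap L$, with $\psi(p)=o$ and $\m_o\O_p=(h)$.

The set $S'=\psi(S)\cup\{o\}$ meets $L$ only in $o$. Since $L$ has at least three rational points, we can choose a rational point $o'\in L\setminus\{o\}$ and a point $\xi'\in L\setminus\{o,o'\}$ of the same degree as $\xi$. Apply Construction~\ref{con:V}, with vertex $o'$, and Lemma~\ref{lem:swap} to $S'\cup\{\xi'\}$. Two swaps of $\psi(\xi)$ with $\xi'$ give a map $g\in G(o,\m_o^N)$ that acts on $\psi(S\setminus L)$ as $\alpha$. For $N\gg0$, Lemma~\ref{lem:lift}(b) gives $\psi^{-1}g\psi\in G(p,\m_p)$ for all $p\in S\cap L$. So $\psi^{-1}g\psi$ induces $\alpha$.
\end{proof}

\section{Cremona equivalence for reduced schemes over a finite field}\label{sec:finite}
We now move one component of positive dimension while keeping the rest fixed. Let $K$ be a finitely generated extension of $k=\F_q$ of transcendence degree $n$, with $1\leq n\leq r-2$. In particular $m\geq2$ and $\dim\Omega_{K/k}=n$.

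We use B.~H.~Neumann's lemma, \cite{Ne54}: a group is not a finite union of cosets of subgroups of infinite index. It implies that $K$ is not a finite union of proper subfields.

The first case is that of two embeddings in a hyperplane, with a single jet to preserve. We use a rescaling, as in the deformation of a Cremona map to its differential in \cite{BZ18}. Here the scaling factor is a power of an invariant function.

Let $[z:x_0:\cdots:x_m]$ be coordinates on $\p^r$ and $o=[1:0:\cdots:0]$. A tuple $w\in K^m$ that generates $K$ defines a point $\eta_w=[0:1:w]$ with residue field $K$.

\begin{lemma}\label{lem:hyperplane}
Let $w,w'\in K^m$ be generating tuples with $dw_1\neq0$ and $dw'_1\neq0$. For every $N$ there is $g\in G(o,\m_o^N)$, biregular at $\eta_w$, that sends $\eta_w$ to $\eta_{w'}$ and induces the identity of $K$.
\end{lemma}

\begin{proof}
We first reduce to tuples with a common entry. The elements of $K$ whose differential lies in a given proper subspace of $\Omega_{K/k}$ form a proper subfield. Since $n\leq m-1$, we can choose $s_3,\ldots,s_m$ in turn so that $ds_3,\ldots,ds_m$ span $\Omega_{K/k}$ together with $dw_1$, and also together with $dw_1'$. Then $K$ is finite and separable over both $k(w_1,s_3,\ldots,s_m)$ and $k(w'_1,s_3,\ldots,s_m)$. Choose $s_2$ outside $\ker d$ and outside the finitely many proper subfields of $K$ containing one of these two fields. In the chain of generating tuples
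$$w,\qquad(w_1,s_2,\ldots,s_m),\qquad(w_1',s_2,\ldots,s_m),\qquad w',$$
consecutive terms share a transcendental entry in the same position.

So assume that $w_i=w_i'$ is transcendental. Put $t=x_i/(z+x_0)$ and $v=(x_j/z)_{j\neq i}$. Then $\O_o$ is the localization of $k[t,v]$ at the origin. The generic member of the pencil $t$ is a $\p^m$ over the infinite field $\kappa=k(t)$, with affine coordinates $v$. The points $\eta_w,\eta_{w'}$ lie in its hyperplane at infinity, so they satisfy \eqref{eq:T} in $\p^m_\kappa$. They have dimension $n-1\leq m-2$ over $\kappa$, and $t$ takes the value $w_i$ at both.

By Proposition~\ref{prop:infinite} the required isomorphism is induced by some $g_0\in Cr(\p^m_\kappa)$ that lies in $G(c,\m_c^2)$ for a point $c\in\A^m(\kappa)$. Write
$$g_0(c+v)=c+v+P(v)/Q(v),$$
where $Q(0)=1$ and the entries of $P$ lie in $(v)^2\kappa[v]$. The map $\lambda(v)=c+t^lv$ is the identity on the hyperplane at infinity. Hence $g=\lambda^{-1}g_0\lambda$ induces the same isomorphism, and
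$$g(v)=v+t^{-l}P(t^lv)/Q(t^lv).$$
For $l\gg0$ we have $Q(t^lv)\in1+tk[t,v]$, and the entries of $t^{-l}P(t^lv)$ lie in $t^Nk[t,v]$. The same holds for $g^{-1}$. Viewed as a Cremona map of $\p^r_k$ preserving $t$, the map $g$ thus lies in $G(o,\m_o^N)$.
\end{proof}

The next lemma replaces the choice of a general line.

\begin{lemma}\label{lem:line}
Let $T\subset\p^m\times\p^1$ be a finite set of points of dimension at most $m-1$, and $e\in\p^m(k)$. Let $\Theta\subset\p^1$ be a finite subscheme such that each point of $T$ either dominates $\p^1$ or lies over $\Theta$. There is $M\equiv1$ on $\Theta$ such that $\overline{\mu_M(T)}$ meets $\{e\}\times\p^1$ only over $\Theta$.
\end{lemma}

\begin{proof}
Let $e=[1:0:\cdots:0]$ and $\kappa=k(y)$. The generic fiber $Z\subset\p^m_\kappa$ of $\overline T$ has dimension at most $m-2$. After a general twist congruent to $1$ on $\Theta$, it does not contain $[0:\cdots:0:1]$. So there are two forms over $\kappa$ vanishing on $Z$: a nonzero form $P(x_0,\ldots,x_{m-1})$, and a form $Q(x_0,\ldots,x_m)$ of degree $d>0$ in which $x_m^d$ has coefficient $1$.

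We take for $M$ the map $x_j\mapsto x_j-\rho_jx_0$, $1\leq j\leq m$, for suitable $\rho_j\in\kappa$ vanishing on $\Theta$. For $F\in\{P,Q\}$ with $F(1,\rho)\neq0$, the form
$$F_\rho=F(x_0,x_1+\rho_1x_0,\ldots,x_m+\rho_mx_0)/F(1,\rho)$$
vanishes on $M(Z)$ and equals $1$ at $(1,0,\ldots,0)$. If its coefficients are regular at a closed point $c\notin\Theta$, then $(e,c)\notin\overline{\mu_M(T)}$.

Choose $\rho_1,\ldots,\rho_{m-1}$ with $P(1,\rho_1,\ldots,\rho_{m-1})\neq0$. Then $P_\rho$ is regular outside a finite set $C\subset\p^1$, which does not depend on $\rho_m$. As a polynomial in $\rho_m$, the denominator of $Q_\rho$ is monic of degree $d$, and every coefficient of the numerator has degree at most $d$. So $Q_\rho$ is regular on $C\setminus\Theta$ if we give $\rho_m$ poles of large enough order there.
\end{proof}

\begin{definition}
Let $\eta,\eta'\in V$ have residue field $K$, and let $\Sigma\subset V$ be a finite set of closed points disjoint from $\bar\eta\cup\bar\eta'$. A \emph{constraint} is a choice of ideals $I_p\subset\m_p$, for $p\in\Sigma$, whose minimal primes define subvarieties of codimension at least $2$ containing neither $\eta$ nor $\eta'$.
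\end{definition}

\begin{proposition}\label{prop:one}
For every constraint, every isomorphism $\phi:\operatorname{Spec}k(\eta)\to\operatorname{Spec}k(\eta')$ is induced by an element of $\bigcap_{p\in\Sigma}G(p,I_p)$.
\end{proposition}

\begin{proof}
Put $T=\{\eta,\eta'\}$. Call a birational selfmap $\psi$ of $V$ \emph{allowed} if it is regular at $\Sigma$, biregular at $T$, and $\psi(\Sigma)\cap\overline{\psi(T)}=\emptyset$. By Remark~\ref{rem:closure} every map biregular at $\Sigma\cup T$ is allowed.

We may replace $(\Sigma,T,\phi)$ by its image under an allowed map. To see this, apply Lemma~\ref{lem:lift}(a) at each $p\in\Sigma$, with an affine neighborhood containing $T$. It is enough to check that the ideals $I'$, multiplied together over the points with the same image, form a constraint. The zero set of $I_p\cap\O_{p'}$ is the closure of the image of the zero set of $I_p$. It has codimension at least $2$, and it misses $\psi(T)$ by Remark~\ref{rem:closure}. The subvarieties defined by $(P_j,Q_j)$ have codimension at least $2$. They miss $\psi(T)$ because $z_j$ is regular at no point of them.

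Adding a point if necessary, we assume that $\Sigma$ is not empty.

\begin{claim}\label{cl:merge}
We may assume that $\Sigma$ is a single rational point.
\end{claim}

\begin{proof}[Proof of the Claim]
Suppose that $\deg\Sigma\geq2$. We lower this degree by allowed maps. Fix $e\in\p^m(k)$ and let $L=\{e\}\times\A^1$. As long as $\deg(\Sigma\cap L)\leq1$, the set $L\setminus\Sigma$ has points of every degree, and Lemma~\ref{lem:swap} moves a further point of $\Sigma$ onto $L$. This map is biregular at $T$ if we ask it to fix a closed point of $\bar\eta$ and one of $\bar\eta'$. So we may assume that $\deg(\Sigma\cap L)\geq2$.

Neither $\bar\eta$ nor $\bar\eta'$ equals $L$, so they contain closed points $z,z'\notin L$. Put $\Sigma^+=\Sigma\cup\{z,z'\}$. By Lemma~\ref{lem:line} with $\Theta=y(\Sigma^+)$, we may assume that the closure of $T$ in $\p^m\times\p^1$ misses $(e,\infty)$.

Take $\sigma$ and $\theta$ as in Lemma~\ref{lem:isolate}, for $\Sigma^+$ and $E=\{e\}$. The map $\theta$ is regular at $z,z'$ and sends them over $\infty$. Hence it is regular at $T$, and each point of $\theta(T)$ dominates $\p^1$ or lies over $\infty$. Now let $\Theta$ be the union of the triple point $3\infty$ and $y(\Sigma\cap L)$. By Remark~\ref{rem:closure}, $\overline{\theta(T)}$ misses $\{e\}\times\Theta$. Lemma~\ref{lem:line} thus gives $M\equiv1$ on $\Theta$ such that $\overline{\mu_M\theta(T)}$ misses all of $\{e\}\times\p^1$.

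By Lemma~\ref{lem:isolate} the map $g=\theta^{-1}\mu_M\theta$ is biregular at $\Sigma^+$ and fixes it. Since $\pi g=\pi\mu_M\theta$ and $\p^1$ is proper, after applying $g$ we have $e\notin\overline{\pi(T)}$.

Finally consider $(x,y)\mapsto(x,(1-\sigma(x))y)$. This map is biregular at $\Sigma^+\setminus L$, hence at $T$. It is regular along $L$ and contracts $L$ to $(e,0)$. It commutes with $\pi$, so it is allowed, and it lowers $\deg\Sigma$.
\end{proof}

\begin{claim}\label{cl:position}
We may assume that $\Sigma$ is the origin of a chart $\A^m\times\A^1\supset T$, with coordinates $(u,t)$, such that:
\begin{itemize}
\item[(i)] $dt\neq0$ in $\Omega_{k(\eta)/k}$ and in $\Omega_{k(\eta')/k}$;
\item[(ii)] the closure $Z$ of $T$ in this chart misses $(t=0)$;
\item[(iii)] some $Q\in k[u]$ of degree $d$, in which $u_m^d$ has coefficient $1$, vanishes on $Z$.
\end{itemize}
\end{claim}

\begin{proof}[Proof of the Claim]
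Let $R$ be the semilocal ring of $\p^m$ at $\pi(\Sigma\cup T)$. The field $k(\eta)$ is generated by $y$ and the image of $R$. If $d$ vanishes on this image, then $d(y+\beta)\neq0$ at $\eta$ for all $\beta\in R$. Otherwise $dR$ is infinite, and the $\beta$ with $d(y+\beta)=0$ at $\eta$ lie in one coset of a subgroup of infinite index. The same holds for $\eta'$. So after a translation $dy\neq0$ at both points, and in particular both dominate $\A^1$.

Choose affine coordinates $(u,y)$ centered at $\Sigma$. Let $f\in k[u]$ be a $q$-th power with $f(0)=1$ that lies in the ideal of the scheme $\overline T\cap(y=0)$. A general twist with $M(0)=1$ does not change this scheme, and brings $T$ into the part of the chart where $f\neq0$. On $T$ we then have $f(u)=y\,a(u,y)$ for some polynomial $a$.

The map $(u,y)\mapsto(u,t)$, with $t=y/f(u)$, is biregular at $\Sigma\cup T$. On $T$ we have $dt=dy/f\neq0$ and $1=t\,a(u,tf(u))$. This gives (i) and (ii).

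Since $n<m$, a nonzero polynomial in $u$ vanishes on $T$. Nagata's substitution $u_j\mapsto u_j+u_m^{l^j}$, for $j<m$ and $l\gg0$, gives (iii) and preserves (i) and (ii).
\end{proof}

Fix a constraint $I$ at the origin, and let $W$ be the union of the subvarieties defined by its minimal primes. Apply a map $(u,t)\mapsto(A(t)u,t)$, with $A\in\GL_m(k(t))$ general subject to $A(0)=1$. Set
$$w=(t,u_1,\ldots,u_{m-1}):\A^r\to\A^m.$$
By (iii), the restriction of $w$ to $Z$ is finite over a neighborhood of $(t=0)$. By (ii) we get $0\notin\overline{w(T)}$.

The generic fiber of $\bar\eta\cup W$ has dimension at most $m-2$ over $k(t)$, and $\dim\Omega_{k(\eta)/k(t)}\leq m-2$. So a general line through a general geometric point of $\bar\eta$ meets the projective closure of this fiber only in that reduced point. As in Proposition~\ref{prop:infinite}, the generality of $A$ gives
$$k(w(\eta))=k(\eta),\qquad w(\eta)\notin\overline{w(W)},$$
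and likewise for $\eta'$. Hence there is $h\in I\cap k[w]$ that vanishes at neither $\eta$ nor $\eta'$.

Choose $\beta\in k(w)$, regular at $0$ and at $w(\eta)$, whose value at $w(\eta)$ is $(1-u_m)/h\in k(\eta)$. The map $u_m\mapsto u_m+h\beta$ lies in $G(0,I)$, is biregular at $\eta$, and moves $\eta$ into $(u_m=1)$. There is a similar map for $\eta'$. It is therefore enough to treat the case in which both points lie in $(u_m=1)$.

Consider the birational map
$$\psi:\A^r\rat\p^r,\qquad(w,u_m)\mapsto[u_m-1:h:hw_1:\cdots:hw_m].$$
It is biregular off $(h=0)$. It is regular at the origin, with $\psi(0)=o$ and $\m_o\O_0=(h)$. It sends $\eta$ and $\eta'$ to $[0:1:w(\eta)]$ and $[0:1:w(\eta')]$. Identify their residue fields by $\phi$. Thanks to (i), Lemma~\ref{lem:hyperplane} gives $g\in G(o,\m_o^N)$ inducing $\phi$. For $N\gg0$, Lemma~\ref{lem:lift}(b) shows that $\psi^{-1}g\psi\in G(0,I)$.
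\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Condition \eqref{eq:T} is automatic over a perfect field, so Proposition~\ref{prop:infinite} covers all infinite fields. Let $k$ be finite.

A birational map $\phi:X\rat Y$ gives an isomorphism $X^0\to Y^0$ between the schemes of isolated points. Hence $Y^0$ also misses a rational point. After a linear map we may assume that $X^0$ and $Y^0$ miss the same rational point $o$. Let $S$ consist of $X^0\cup Y^0$ and of one closed point, different from $o$, on each other component of $X$. Extend $X^0\to Y^0$ to an automorphism of $S$ and apply Theorem~\ref{th:points}. The resulting map is biregular at all the generic points of $X$. So we may assume that $X^0=Y^0$ and that $\phi$ is the identity there.

By Construction~\ref{con:V} we may work in $V$. Let $\eta_1,\ldots,\eta_s$ be the remaining generic points of $X$, and $\eta_i'=\phi(\eta_i)$. We need intermediate positions $\zeta_i$ for them, with $k(\zeta_i)\cong k(\eta_i)$ and $\zeta_i$ independent of every point of
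$$F_i=X^0\cup\{\eta_j,\eta_j'\}_{j\leq s}\cup\{\zeta_1,\ldots,\zeta_{i-1}\}.$$

To find $\zeta_i$, write $k(\eta_i)=k(a_1,\ldots,a_m)$ with $a_1$ transcendental. This is possible because $k$ is perfect. By adding elements of $k[a_1]$ to $a_2,\ldots,a_m$ we can avoid any given hypersurface. So we may assume that the point $a\in\A^m$ defined by this tuple is not in $\overline{\pi(F_i)}$. Let $S_i$ consist of one closed point in the closure of each point of $F_i$. Choose $h\in k(\p^m)$, regular at $a$ and at $\pi(S_i)$, that vanishes on $\pi(S_i)$ but not at $a$. Put $\zeta_i=(a,1/h(a))$. Then $\zeta_i\notin\overline{F_i}$. Moreover $\bar\zeta_i$ misses $S_i$, because $hy-1$ vanishes at $\zeta_i$ and is a unit at $S_i$. So $\zeta_i$ is as required.

Now move each $\eta_i$ to $\zeta_i$, one at a time, and then each $\zeta_i$ to $\eta_i'$, by isomorphisms whose composition is $\phi$. At each step the source $\eta$ and the target $\eta'$ are independent of every other point $\alpha$ of the current configuration, including the points of $X^0$. Choose distinct closed points $p_\alpha\in\bar\alpha\setminus(\bar\eta\cup\bar\eta')$, and let $I_{p_\alpha}$ be the prime ideal of $\alpha$. This is a constraint, and an element of $G(p_\alpha,I_{p_\alpha})$ is biregular at $\alpha$ and induces the identity on it. So Proposition~\ref{prop:one} performs the step. The composition of these $2s$ maps induces $\phi$.
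\end{proof}

\begin{remark}
One case of the Question over infinite fields is not decided here. It occurs when some component of $X$ has $\dim\Omega_{k(\eta)/k}=r$, which requires characteristic $p$ and $[k:k^p]\geq p^2$. Such a component has no birational model in $\p^{r-1}$, so our method does not apply to it.
\end{remark}

We close with the algebraic form of the irreducible case, in which the assumption on rational points is always satisfied.

\begin{corollary}
Let $k$ be a perfect, global or local field. Let $\mathfrak p,\mathfrak q$ be prime ideals of height at least $2$ in $A=k[x_1,\ldots,x_r]$. Every $k$-isomorphism between the residue fields of $A_{\mathfrak p}$ and $A_{\mathfrak q}$ lifts to a $k$-isomorphism $A_{\mathfrak p}\cong A_{\mathfrak q}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:main} to the closures in $\p^r$ of the two subvarieties. A Cremona map that is biregular at a point identifies its local ring with that of its image.
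\end{proof}

\end{document}
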